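\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\Law}{\mathrm{Law}}

\begin{document}

\title{Interfaces in spin glasses: the cost of crossing a gap in the overlap distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We force the overlap of two replicas to cross a gap of the Parisi measure over a distance $L$, in a lattice of spherical spin glasses with cross-section $M^{D-1}$. In the mean field limit we prove that the cost is of order $M^{D-1}/L$, whatever the replica symmetry breaking outside the gap. For a stable one-step solution we obtain the exact amplitude.
\end{abstract}

\section{Introduction}

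The stability of an ordered phase can be tested by forcing an interface into it. If the cost in a box of length $L$ and transverse side $M$ is
\begin{equation}
\delta F\approx M^{D-1}/L^{\omega},
\end{equation}
the usual estimate of the lower critical dimension is $D_c=\omega+1$. In a spin glass the test is done on two replicas, whose overlap is given different values in two distant regions.

Parisi's review \cite{P} distinguishes one-step replica symmetry breaking (case B) from continuous breaking (case C), and leaves open which one describes three dimensional spin glasses. It quotes $\omega=3/2$, a value derived only in case C. The earlier results are the following.
\begin{itemize}
\item \emph{Continuous breaking.} Franz, Parisi and Virasoro \cite{FPV} found $\omega=3/2$ with replicas. The computation was refined in \cite{AFP} and compared with simulations in \cite{MP,Prism}.
\item \emph{One step, frozen reference configuration.} Replica computations in Kac models give a positive surface tension \cite{Franz,ZF}.
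\item \emph{One step, two replicas on the same footing.} This is the setting of \cite{FPV}, and the closest work is that of Franz \cite{Franz}. With a replica instanton he found that the tension vanishes below the static transition. This suggests $\delta F=o(M^{D-1})$, but does not fix $\omega$.
\item \emph{One step, antiperiodic boundary conditions.} For this different quantity Moore \cite{Moore} argued for an exponentially small result.
\end{itemize}

Here we prove that $\omega=1$ for every gap that contains a barrier, and in case B we compute the amplitude. The coupling between neighbouring sites need not be weak, and no ansatz is made on the overlap profile. To our knowledge neither the exponent nor the amplitude was known, even from replica computations.

\section{The model and its equilibrium properties}

The sites $i=(y,z)$ form the torus $\Lambda=(\mathbb Z/M)^{D-1}\times\mathbb Z/2L$. Each carries a vector $\sigma_i\in\mathbb R^N$ with $|\sigma_i|^2=N$, and the local overlap is $R_i=\sigma_i\cdot\tau_i/N$. Let $k$ be a symmetric probability on $\mathbb Z$, of finite range $\ell$, with $k(0),k(1)>0$. Let $K$ be the convolution with $k$ in each of the $D$ directions. As in Kac models \cite{FT}, the Hamiltonian is centred Gaussian, with
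\begin{equation}
\E H(\sigma)H(\tau)=N\,\Xi(R),\qquad \Xi(r)=\sum_i\xi\big((Kr)_i\big).
\end{equation}
Here $\xi$ is an even polynomial with non-negative coefficients and $\xi(0)=0$. It includes the temperature, so the Gibbs weight is $e^{H}$ with respect to the uniform probability. The mean field limit $N\to\infty$ is always taken first.

The polynomial $\Xi$ is convex and has non-negative coefficients. In particular, for non-negative profiles,
\begin{equation}\label{super}
\Xi(r\wedge t)+\Xi(r\vee t)\ge\Xi(r)+\Xi(t).
\end{equation}
Operations on profiles act site by site, and a number stands for a constant profile.

\subsection{A single site}

For a measure $\nu$ of mass one with compact support in $[0,1)$, put $X_\nu(u)=\nu([0,u])$ and
\begin{equation}
\Delta_\nu(u)=\int_u^1X_\nu,\qquad
S(\nu)=\frac12\int_0^1\Big(\frac1{\Delta_\nu(u)}-\frac1{1-u}\Big)du .
\end{equation}
The Crisanti--Sommers functional \cite{CS} is $\cP(\nu)=S(\nu)+\frac12\xi(1)-\frac12\int\xi\,d\nu$. Among probability measures it has a unique minimizer $\zeta$, the Parisi measure. Write $X,\Delta,\cP$ for the corresponding quantities, and define
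\begin{equation}
g''=\Delta^{-2},\qquad g'(0)=0,\qquad V=g-\xi .
\end{equation}
The function $V$ is minimal at every point of the support of $\zeta$ \cite{T}, and it diverges at $1$. We fix $g(0)$ so that $\min V=0$.

Call a $C^1$ function $h$ on $[0,1)$ \emph{admissible} if $h'(0)=0$ and $h''$ is positive, piecewise continuous and equal to $(1-u)^{-2}$ near $1$. Put
\begin{equation}
\Gamma(h)=-\frac{h(0)}2-\frac12\int_0^1\frac{\big(1-(1-u)\sqrt{h''}\,\big)^2}{1-u}\,du .
\end{equation}
Since $\int h\,d\nu=h(0)+\int h''(1-u-\Delta_\nu)\,du$, we have
\begin{equation}\label{dual}
S(\nu)-\frac12\int h\,d\nu=\Gamma(h)+\frac12\int_0^1\frac{\big(1-\Delta_\nu\sqrt{h''}\,\big)^2}{\Delta_\nu}\,du .
\end{equation}
This is a form of the duality of Jagannath and Tobasco \cite{JT}. It also holds for signed $\nu$, provided $\Delta_\nu>0$. Taking $\nu=\zeta$ and $h=g$ gives $\cP=\frac12\xi(1)+\Gamma(g)$.

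\subsection{The lattice}

For a measure $\mu$ of mass one on $[0,1)^\Lambda$, with marginals $\mu_i$, let
\begin{equation}
B(\mu)=\sum_iS(\mu_i)+\frac12\Xi(1)-\frac12\int\Xi\,d\mu .
\end{equation}
Bates and Sohn \cite{BS} proved that $N^{-1}\E\log Z$ converges to $\mathcal F(\Xi)=\inf B(\mu)$. The infimum is over compactly supported probability measures carried by a non-decreasing curve. Their theorem applies to any polynomial $\Xi$ with non-negative coefficients that vanishes at $0$ and is convex on $[0,1]^\Lambda$.

By (\ref{dual}), also for signed $\mu$,
\begin{equation}\label{BU}
B(\mu)=|\Lambda|\cP+\frac12\int U\,d\mu+\sum_iE(\mu_i),
\end{equation}
where
\[
U(r)=\sum_ig(r_i)-\Xi(r),\qquad
E(\nu)=\frac12\int_0^1\frac{(\Delta_\nu-\Delta)^2}{\Delta^2\Delta_\nu}\,du .
\]
Jensen's inequality gives $U(r)\ge\sum_iV(r_i)\ge0$. Hence $\mathcal F(\Xi)=|\Lambda|\cP$, the infimum being reached on constant profiles with law $\zeta$.

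\section{The cost of an interface}

By a \emph{gap} we mean two points $q_-<q_+$ of the support of $\zeta$ with $V>0$ between them. We call $q_\pm$ the wells. Fix $0<\eta<(q_+-q_-)/2$ and a width $w\le L/4$ that diverges with $L$, as slowly as we like. The boundary conditions are the event
\begin{equation}\label{A}
A:\quad |R_i-q_+|\le\eta\ \text{ for }|z|\le w,\qquad
|R_i-q_-|\le\eta\ \text{ for }|z-L|\le w .
\end{equation}
Outside these two slabs the overlap is free. Put
\[
F_N(A)=\frac1N\E\log\iint_{R\in A}e^{H(\sigma)+H(\tau)}d\sigma\,d\tau .
\]
The cost $\delta F$ is any limit point of $2|\Lambda|\cP-F_N(A)$ as $N\to\infty$. All constants and all errors $o(1)$ as $L\to\infty$ are uniform in $M$.

\subsection{The results}

\begin{theorem}\label{t1}
For every gap and every $D\ge1$ there are $c,C>0$ such that, for large $L$ and all $M$,
\[
c\,\frac{M^{D-1}}L\le\delta F\le C\,\frac{M^{D-1}}L .
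\]
\end{theorem}

The lower bound uses only $|R_i|\ge q_+-\eta$ on the first slab and $|R_i|\le q_-+\eta$ on the second. The law $\omega=3/2$ therefore fails whenever the two boundary values lie on opposite sides of a gap.

To state the amplitude, write $U=\sum_iu_i$ with
\begin{equation}
u_i(r)=\big(Kg(r)\big)_i-\xi\big((Kr)_i\big).
\end{equation}
Let $\Ups$ be the infimum of $\sum_{z\in\mathbb Z}u_z$ over one dimensional profiles with values in $[q_-,q_+]$ that equal $q_+$ far to the left and $q_-$ far to the right. It is the energy of an ordinary wall in a double well.

We say that $\zeta$ is a \emph{stable one-step solution} if it has mass $m\in(0,1)$ at $0$ and mass $1-m$ at $q$, if $V$ vanishes only at these points, and if $V''(0),V''(q)>0$. Then $\Delta(u)=1-q+m(q-u)$ on $[0,q]$, and we set
\begin{equation}\label{kappa}
\kappa=\min_{\alpha}\Big\{\frac{1-m}2V''(q)\,\alpha^2+\int_0^q\frac{\big(q-u-(1-m)\alpha\big)^2}{\Delta(u)^3}\,du\Big\}>0 .
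\end{equation}
We shall see that $\kappa$ is the second derivative in $m$ of the one-step functional, after optimizing over $q$.

\begin{theorem}\label{t2}
For a stable one-step solution, with $q_-=0$ and $q_+=q$,
\[
\delta F=\Big(\frac{2\Ups^2}{\kappa}+o(1)\Big)\frac{M^{D-1}}L,\qquad \Ups>0 .
\]
\end{theorem}

Theorem \ref{t2} covers $\xi(t)=\beta^2t^p$, for even $p\ge4$, throughout the glass phase. Indeed $V''$ has the sign of the strictly convex function $(\xi'')^{-1/2}-\Delta$, while $V'(0)=0$ and $V''(0)>0$. So $V$ has at most one local minimum besides $0$, and $V''>0$ there. If $\zeta$ is not a point mass, it is a stable one-step solution.

\subsection{The physical meaning of the formula}

The following picture guides the proofs. Where the two replicas are in the same state, the parameter $m$ moves to $m+\delta$. Where they are in different states, it moves to $m-\delta$. The two walls of the torus contribute only through the mismatch, while the bulk contributes at second order:
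\[
\frac{\delta F}{M^{D-1}}\simeq\max_\delta\,\big(4\Ups\delta-2\kappa L\delta^2\big).
\]
Thus the walls are thin, but the cost is spread over the whole sample. The effective temperatures $T/m$ on the two sides differ by an amount of order $1/L$.

\section{Two replicas with a given overlap profile}

\subsection{An upper bound}

Let $F(r)$ be the limit, as $\eps\to0$, of $\limsup_NF_N(\{|R-r|_\infty\le\eps\})$. A finite covering and Gaussian concentration give $\limsup_NF_N(A)\le\sup_{r\in A}F(r)$. If some $|r_i|=1$, the annealed bound gives $F(r)=-\infty$.

We use Guerra's interpolation \cite{G} for coupled spherical systems, as in \cite{PT,Ko}. Halving the Parisi parameter below the imposed overlap goes back to \cite{FPV92}. Here the overlap depends on the site, and we use different paths below and above it.

\begin{lemma}\label{up}
Let $Q^1,Q^2$ be non-decreasing paths from $[0,1)$ to a compact subset of $[0,1)^\Lambda$, extended by $1$ for $s\ge1$, with $Q^2(s)\le Q^1(2s)$. Let $r\in(-1,1)^\Lambda$ and $\rho=|r|$. Then $F(r)\le2B(\mu)$, where, for $s$ uniform on $[0,1)$,
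\[
\mu=\Law(Q^2)+\Law(\rho\wedge Q^1)-\Law(\rho\wedge Q^2).
\]
\end{lemma}

If $X^1,X^2$ are the distribution functions of $Q^1_i,Q^2_i$, then $X_{\mu_i}$ equals $X^1$ below $\rho_i$ and $X^2$ above. In particular $B(\mu)$ is well defined.

\begin{proof}
Round the paths down to a fine grid, and set $Q^2=0$ on $[0,\eps)$ and $Q^1=0$ on $[0,2\eps)$. This preserves the hypothesis and changes $B(\mu)$ arbitrarily little. So we may take step functions that vanish near $0$. Put
\[
b(s)=\rho\wedge Q^1(2s),\qquad c(s)=(Q^2(s)-\rho)_+,\qquad a=b+c=b\vee Q^2,
\]
and $\tilde b_i=\mathrm{sign}(r_i)b_i$, with $\mathrm{sign}(0)=1$. Both $b$ and $c$ are non-decreasing. Hence, for a polynomial $G$ with non-negative coefficients, the increments in $s$ satisfy
\begin{equation}\label{incr}
|dG(\tilde b)|\le dG(b)\le dG(a).
\end{equation}
With $\theta(t)=t\cdot\nabla\Xi(t)-\Xi(t)$, define
\[
\bQ_i=\begin{pmatrix}a_i&\tilde b_i\\ \tilde b_i&a_i\end{pmatrix},\quad
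\bP_i=\begin{pmatrix}\partial_i\Xi(a)&\partial_i\Xi(\tilde b)\\ \partial_i\Xi(\tilde b)&\partial_i\Xi(a)\end{pmatrix},\quad
\Theta=2\theta(a)+2\theta(\tilde b).
\]
By (\ref{incr}), $\bP_i$ and $\Theta$ are non-decreasing, and $\bQ(1)$ is the imposed overlap matrix. Let $0<s_1<\dots<s_n<1$ include all the jumps in $(0,1)$. An index $j$ denotes the value just after $s_j$, and an index $0$ the initial value, which is zero.

\emph{Interpolation.} Take a Ruelle cascade with parameters $s_j$ (see \cite{Pan}). On its leaves take independent hierarchical Gaussian fields: a pair $(h^1,h^2)$ with covariance $\bP_i$ for each spin component at site $i$, and a field $Y$ with covariance $N\Theta$. On the constrained pairs use the Hamiltonian
\[
\sqrt t\,\big(H(\sigma)+H(\tau)+Y\big)+\sqrt{1-t}\,\big(h^1\cdot\sigma+h^2\cdot\tau\big).
\]
Write $\langle\bQ,\bP\rangle=\sum_i\mathrm{tr}\,\bQ_i\bP_i$. By Gaussian integration by parts, the derivative of the free energy is
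\[
\Xi(1)+\Xi(r)-\tfrac12\langle\bQ(1),\bP_n\rangle+\tfrac12\Theta_n+O(\eps)
\]
minus an average of remainders $\Xi(R)-\Xi(Q)-\nabla\Xi(Q)\cdot(R-Q)$, which are non-negative. At $t=1$ the field $Y$ contributes $\frac12(\Theta_n-\int\Theta\,ds)$. If $\Psi$ is the limiting free energy at $t=0$, we get
\begin{equation}\label{guerra}
\begin{split}
F(r)\le{}&\Xi(1)+\Xi(r)-\int_0^1\big(\Xi(a)+\Xi(\tilde b)\big)ds\\
&+\Psi-\frac12\langle\bQ(1),\bP_n\rangle+\frac12\int_0^1\langle\bQ,\bP\rangle\,ds .
\end{split}
\end{equation}

\emph{The first line.} By (\ref{incr}), $\Xi(r)-\Xi(\tilde b)\le\Xi(\rho)-\Xi(b)$. By (\ref{super}), $\Xi(a)\ge\Xi(Q^2)+\Xi(b)-\Xi(\rho\wedge Q^2)$. Also $2\int\Xi(b)\,ds=\Xi(\rho)+\int\Xi(\rho\wedge Q^1)\,ds$. So the first line is at most $\Xi(1)-\int\Xi\,d\mu$.

\emph{The second line.} The modes $(\sigma_i\pm\mathrm{sign}(r_i)\tau_i)/\sqrt2$ diagonalize $\bQ_i$ and $\bP_i$ for all $s$, so they feel independent fields. For one mode let $y(s)$ and $\pi(s)$ be the eigenvalues of $\bQ_i$ and $\bP_i$. Thus $y=2b_i+c_i$ or $y=c_i$, and $\bar y=y(1)=1\pm\rho_i$.

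Replace the spheres by standard Gaussian measures restricted to thin shells; the error vanishes with the thickness. Then insert a multiplier for the norm of each mode and drop the constraints. The Gaussian integrals along the cascade show that a mode contributes at most $T/2$, where
\[
T=(\lambda_n-1)\bar y-\log\lambda_n+\sum_{j=1}^n\frac1{s_j}\log\frac{\lambda_j}{\lambda_{j-1}}-\bar y\pi_n+\int_0^1y\pi\,ds .
\]
Here $\lambda_j=\lambda_{j-1}+s_j(\pi_j-\pi_{j-1})$, and $\lambda_0>0$ is arbitrary.

Put $d_n=\bar y-y_n$ and $d_{j-1}=d_j+s_j(y_j-y_{j-1})$. Put $v_j=1/s_j-1/s_{j+1}>0$, with $s_{n+1}=1$. Summation by parts gives
\[
\lambda_n\bar y-\bar y\pi_n+\int_0^1y\pi\,ds+\sum_{j=1}^nv_j\lambda_jd_j=\frac{\lambda_0d_0}{s_1}.
\]
Choose $\lambda_0=1/d_0$ and use $\log\lambda_j\le\lambda_jd_j-1-\log d_j$ for $j\ge1$. Then
\[
T\le1-\bar y+\log d_n+\sum_j\frac1{s_j}\log\frac{d_{j-1}}{d_j}
=1-\bar y+\log d_n+\int_0^{y_n}\frac{dy}{d(y)},
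\]
where $d(y)$ interpolates the points $(y_j,d_j)$ linearly. The terms $1-\bar y$ cancel between the two modes.

For the $-$ mode write $y=u-\rho_i$; the slope of $d$ is $-X^2(u)$. For the $+$ mode write $y=2u$ when $u<\rho_i$, where the slope is $-X^1(u)/2$, and $y=u+\rho_i$ afterwards, where it is $-X^2(u)$. In all cases $d(y)=\Delta_{\mu_i}(u)$. The two modes together therefore contribute at most $2S(\mu_i)$.
\end{proof}

\subsection{A lower bound}

\begin{lemma}\label{low}
Let the functions $h_i$ be admissible, and let $r$ minimize $\tilde U(t)=\sum_ih_i(t_i)-\Xi(t)$ on $[0,1)^\Lambda$. For every neighbourhood $O$ of $r$,
\[
\liminf_NF_N(O)\ge\Xi(1)+2\sum_i\Gamma(h_i)+\tilde U(r).
\]
\end{lemma}

\begin{proof}
We use Subag's TAP construction \cite[Theorem 6 and Proposition 8]{Su}. Let $e_N$ be the expected maximum of $H/N$ on the spheres of squared radii $Nr_i$, and put
\[
\Xi_r(s)=\Xi\big(r+(1-r)s\big)-\Xi(r)-\nabla\Xi(r)\cdot(1-r)s .
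\]
Integrate $\exp\sum_{a\le n}H(\sigma^a)$ over $n$ replicas in a thin band around the maximizer, with all mutual overlaps close to $r$. The quoted results say that $(Nn)^{-1}$ times the logarithm of this integral is, with high probability, arbitrarily close to
\begin{equation}\label{tap}
e_N+\frac12\sum_i\log(1-r_i)+\mathcal F(\Xi_r),
\end{equation}
if $n$ is large and the tolerances are small. Take $n$ even and keep only the constraints on the pairs $(1,2),(3,4),\dots$. The integral increases and factorizes. By concentration, $F_N(O)$ is at least twice (\ref{tap}), up to an error that vanishes as $N\to\infty$.

\emph{The ground state.} For every $\beta$, $\liminf e_N$ is at least $\beta^{-1}$ times the free energy of the model $s\mapsto\beta^2\Xi(rs)$. Minimality of $r$ gives $\Xi(r)-\Xi(rs)\ge\sum_i[h_i(r_i)-h_i(r_is_i)]$. So the functional $B$ of that model is at least
\[
\frac12\sum_i\int_0^1\Big(\frac1{\Delta_{\mu_i}}-\frac1{1-s}+\beta^2r_i^2h_i''(r_is)\Delta_{\mu_i}\Big)ds .
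\]
The integrand is non-negative, and it is at least $2\beta r_i\sqrt{h_i''(r_is)}-1/(1-s)$. Use the second bound on $[0,1-\eps]$, and let $\beta\to\infty$ and then $\eps\to0$. We get
\[
\liminf e_N\ge\sum_i\int_0^{r_i}\sqrt{h_i''}.
\]

\emph{The band.} We have $\partial_i\Xi(r)=h_i'(r_i)$. This holds also when $r_i=0$, since then $0\le\partial_i\tilde U=-\partial_i\Xi\le0$. Minimality now gives $\Xi_r(s)\le\sum_i\hat h_i(s_i)$, where
\[
\hat h_i(s)=h_i\big(r_i+(1-r_i)s\big)-h_i(r_i)-h_i'(r_i)(1-r_i)s
\]
is admissible. By (\ref{dual}),
\[
\mathcal F(\Xi_r)\ge\frac12\Big(\Xi(1)-\Xi(r)-\sum_i(1-r_i)h_i'(r_i)\Big)+\sum_i\Gamma(\hat h_i).
\]
A change of variable and an integration by parts give
\[
\Gamma(h_i)-\Gamma(\hat h_i)=\int_0^{r_i}\!\sqrt{h_i''}+\frac12\Big(\log(1-r_i)-(1-r_i)h_i'(r_i)-h_i(r_i)\Big).
\]
Substituting the last three displays in (\ref{tap}) proves the lemma.
\end{proof}

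\section{Walls in the double well}

We need three elementary properties of $U$.
\begin{itemize}
\item Since $g''\ge1$,
\begin{equation}\label{coer}
u_i(r)\ge V\big((Kr)_i\big)+\frac12\sum_jK_{ij}\big(r_j-(Kr)_i\big)^2 .
\end{equation}
\item Inequality (\ref{super}) holds term by term. So, if $t$ is a zero of $V$,
\begin{equation}\label{cut}
u_i(r\wedge t)+u_i(r\vee t)\le u_i(r).
\end{equation}
In particular the truncation $\hat r=(r\wedge q_+)\vee q_-$ increases no $u_i$.
\item Let $U_1$ be the functional for $D=1$. Jensen's inequality in the transverse directions gives
\begin{equation}\label{col}
U(r)\ge\sum_yU_1\big(r(y,\cdot)\big),
\end{equation}
with equality if $r$ does not depend on $y$.
\end{itemize}

Let $I=[q_-,q_+]$ in the setting of Theorem \ref{t1}, and $I=[0,1)$ in that of Theorem \ref{t2}. In both cases the wells are the only zeros of $V$ in $I$. A site of a one dimensional profile is \emph{$\eps$-quiet of type $\pm$} if the profile is within $\eps$ of $q_\pm$ up to distance $2\ell$ from that site.

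\begin{lemma}\label{wall}
Let $\eps$ be small. In (a) and (b), $r$ is a one dimensional profile with values in $I$.
\begin{itemize}
\item[(a)] There is $c_\eps>0$ such that, if $u_z<c_\eps$, then $r_{z-1},r_z,r_{z+1}$ are at distance less than $\eps$ from the same well. Hence $\Ups>0$, and at most $(4\ell+1)U_1(r)/c_\eps$ sites are not $\eps$-quiet.
\item[(b)] If $z_1,z_2$ are $\eps$-quiet of different types, the sum of $u_z$ over the arc $[z_1,z_2)$ is at least $\Ups-C\eps$.
\item[(c)] If $\rho\in[0,1)^\Lambda$ is at least $q_+-\eta$ on the first slab and at most $q_-+\eta$ on the second, then $U(\rho)\ge U(\hat\rho)\ge(2\Ups-o(1))M^{D-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{coer}). For (b), keep the profile between $z_1$ and $z_2$ and extend it to $\mathbb Z$ by the two wells. At most $4\ell$ terms are neither unchanged nor zero, and each of them is $O(\eps)$. Now truncate and use the definition of $\Ups$.

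For (c), consider a column of $\hat\rho$ with $U_1\le2\Ups$. Since $w\to\infty$, each slab contains an $\eps$-quiet site, whose type is fixed by the boundary condition. Apply (b) to both arcs, use (\ref{col}), and let $\eps\to0$ slowly.
\end{proof}

\section{The computation of the cost}

\subsection{Building an interface}

We tilt the double well in opposite directions on the two halves of the system, until a profile with two walls becomes a minimizer. Lemma \ref{low} then applies, and the terms linear in the tilt cancel.

Let $\varphi,\chi$ be $C^1$ functions with zero slope at $0$, whose second derivatives are bounded, piecewise continuous and zero near $1$. Suppose $\varphi(q_-)=0$, $\varphi(q_+)=1$ and $\chi\ge0$. Let $e_z=1$ for $-L/2<z\le L/2$, and $e_z=-1$ on the other $L$ sites. Put
\begin{equation}
h_z=g-\delta e_z\varphi+L^{-2}\chi,\qquad W(r)=\sum_ze_z\varphi(r_z).
\end{equation}
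For large $L$ and $\delta=O(1/L)$ the $h_z$ are admissible. In one dimension the corresponding functional is
\[
\tilde U_\delta(r)=U_1(r)-\delta W(r)+L^{-2}\sum_z\chi(r_z).
\]

\begin{lemma}\label{build}
Suppose there are $\Ups_1>\Ups$ and a small $\eps_0>0$ such that, for large $L$ and $0\le\delta\le2\Ups_1/L$:
\begin{itemize}
\item[(i)] $\tilde U_\delta\ge0$ on profiles in $I^{2L}$ that stay within $\eps_0$ of a single well;
\item[(ii)] $\tilde U_\delta$ has the same infimum on $I^{2L}$ and on $[0,1)^{2L}$.
\end{itemize}
Then
\begin{equation}\label{upper}
\frac{L\,\delta F}{M^{D-1}}\le2\int\chi\,d\zeta+2\Ups^2\int_0^1\Delta^3(\varphi'')^2du+o(1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choice of $\delta$.} Let $\mathcal K$ be the set of profiles in $I^{2L}$ that do not stay at distance less than $\eps_0$ from a single well. The minimum of $\tilde U_\delta$ on $\mathcal K$ is attained and is continuous in $\delta$. At $\delta=0$ it is at least $c_{\eps_0}$.

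Now put two nearly optimal walls where $e_z$ changes sign. This test profile has $U_1\le2\Ups+\eps$ and $W=L-O_\eps(1)$, so the minimum is negative at $\delta=2\Ups_1/L$. Choose $\delta$ where the minimum is zero, and a minimizer $r\in\mathcal K$. By (i) and (ii), $r$ is a global minimizer. The test profile also gives $L\delta\le2\Ups+o(1)$.

\emph{Shape of $r$.} We have
\begin{equation}\label{chain}
c_{\eps_0}\le U_1(r)\le\delta W(r)\le C .
\end{equation}
By Lemma \ref{wall}(a), all but $o(L)$ sites are $\eps_L$-quiet, for some $\eps_L\to0$. Let $n_\pm$ count the quiet sites of type $+$ with $e_z=\pm1$. Then
\[
W(r)=n_+-n_-+o(L)\le L+o(L).
\]
By (\ref{chain}), $W(r)$ is at least of order $L$, so both types occur. Lemma \ref{wall}(b) gives $U_1(r)\ge2\Ups-o(1)$. Comparing again with (\ref{chain}),
\[
L\delta\to2\Ups,\qquad U_1(r)\to2\Ups,\qquad W(r)/L\to1 .
\]
Thus all but $o(L)$ sites are quiet of type $e_z$. Choose such sites near $\pm3L/8$ and $\pm5L/8$. The two arcs on which the type changes carry an energy $2\Ups-o(1)$, so the other two carry $o(1)$. By Lemma \ref{wall}(a), $r$ is uniformly close to $q_+$ on one of these arcs and to $q_-$ on the other. Hence $r$ satisfies (\ref{A}) with strict inequalities.

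\emph{The cost.} Extend $r$ to $\Lambda$ independently of $y$. By (\ref{col}) it is still a minimizer, with value zero. Lemma \ref{low} gives
\[
\delta F\le2M^{D-1}\sum_z\big(\Gamma(g)-\Gamma(h_z)\big).
\]
By (\ref{dual}) with $\nu=\zeta$, for $\gamma=h_z-g$,
\[
\Gamma(g)-\Gamma(h_z)=\frac12\int\gamma\,d\zeta+\frac18\int\Delta^3(\gamma'')^2du+O(L^{-3}).
\]
Sum over $z$, using $\sum_ze_z=0$ and $L\delta\to2\Ups$.
\end{proof}

\subsection{A general gap: proof of Theorem \ref{t1}}

For the upper bound take $\chi=0$ and a smooth $\varphi$ equal to $0$ below $q_-+\eps_0$ and to $1$ above $q_+-\eps_0$. Then $W=0$ near a single well, which gives (i). Truncation leaves $W$ unchanged, which gives (ii). Lemma \ref{build} applies.

For the lower bound let $t$ have law $\zeta$, and put $t_1=t\wedge q_-$ and $t_2=t\vee q_+$. Both are zeros of $V$. In Lemma \ref{up}, let $Q^a$ at every site be the quantile function of
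\[
(1-\delta)\zeta+\delta\,\Law(t_a),\qquad a=1,2 .
\]
We have $X^2\ge(1-\delta)X$ and $X^1\le(1+\delta/X(q_-))X$, with $X(q_-)>0$. So $X^1\le2X^2$ for small $\delta$, which implies $Q^2(s)\le Q^1(2s)$. Moreover $|X_{\mu_i}-X|\le\delta$, and the difference vanishes above the support of $\zeta$. Hence $E(\mu_i)\le C_0\delta^2$.

Let $r\in A$ and $\rho=|r|$. Since $U(Q^2)=0$,
\[
\int U\,d\mu=-\delta\int\big[U(\rho\wedge t_2)-U(\rho\wedge t_1)\big]\zeta(dt).
\]
By (\ref{cut}) the bracket is at least $U((\rho\wedge t_2)\vee t_1)\ge U(\hat\rho)$. Lemma \ref{up}, equation (\ref{BU}) and Lemma \ref{wall}(c) now give
\[
\delta F\ge M^{D-1}\big[(2\Ups-o(1))\delta-4C_0L\delta^2\big].
\]
Take $\delta=\Ups/(4C_0L)$. \qed

\subsection{One step: proof of Theorem \ref{t2}}

Let $\alpha$ be the minimizer in (\ref{kappa}), and put $\psi(u)=q-u-(1-m)\alpha$. Stationarity in $\alpha$ gives
\begin{equation}\label{stat}
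\int_0^q\frac{\psi}{\Delta^3}\,du=\frac{\alpha V''(q)}2,\qquad
\int_0^q\frac{(q-u)\psi}{\Delta^3}\,du=\kappa .
\end{equation}

\emph{Upper bound.} Take $\varphi(0)=\varphi'(0)=0$, with $\varphi''=\psi/(\kappa\Delta^3)$ on $[0,q)$ and $\varphi''=0$ beyond. By (\ref{stat}), $\varphi(q)=1$ and $\varphi'(q)=\alpha V''(q)/(2\kappa)$. Let $\chi\ge0$ be smooth, zero near $0$, and constant from a point below $q$ onwards, with
\[
\chi(q)>\frac{(2\Ups_1)^2\varphi'(q)^2}{2V''(q)}=\frac{\Ups_1^2\alpha^2V''(q)}{2\kappa^2}.
\]
Condition (ii) is trivial. Near $0$, condition (i) holds because $\varphi(u)=O(u^2)$ and $V''(0)>0$. Near $q$ we use $\sum_z e_z=0$ to write
\[
\tilde U_\delta(r)\ge\sum_z\big[V(r_z)-\delta|\varphi(r_z)-1|+L^{-2}\chi(q)\big].
\]
Completing the square shows that every term is non-negative if $\eps_0$ is small. Now let $\Ups_1\downarrow\Ups$ and let $\chi(q)$ decrease to its bound. The constant in (\ref{upper}) tends to
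\[
\frac{2\Ups^2}{\kappa^2}\Big(\frac{1-m}2V''(q)\alpha^2+\int_0^q\frac{\psi^2}{\Delta^3}\,du\Big)=\frac{2\Ups^2}\kappa .
\]

\emph{Lower bound.} Let $\zeta^\pm$ have mass $m\pm\delta$ at $0$ and the rest at $q\pm\alpha\delta$. To first order in $\delta$, $\Delta_{\zeta^\pm}-\Delta$ equals $\pm\delta\psi$ below $q$ and zero above. Therefore
\begin{equation}\label{second}
\frac{1-m}2V(q\pm\alpha\delta)+E(\zeta^\pm)=\frac\kappa2\delta^2+o(\delta^2).
\end{equation}
By (\ref{BU}) for one site, this is also the expansion of $\cP(\zeta^\pm)-\cP$, which identifies $\kappa$ as announced.

Given $r\in A$, put $\rho=|r|$. Let $\varsigma_i=+1$ if $\rho_i>q/2$, and $\varsigma_i=-1$ otherwise. Set $t_i=q+\varsigma_i\alpha\delta$ and $f=\rho\wedge t$. In Lemma \ref{up} take
\[
Q^1(s)=t\,\mathbf 1_{s\ge m+\delta},\qquad Q^2(s)=t\,\mathbf 1_{s\ge m-\delta},
\]
which is allowed for small $\delta\le m/3$. The measure $\mu$ has masses $m+\delta$, $-2\delta$ and $1-m+\delta$ at the profiles $0$, $f$ and $t$. Hence
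\begin{equation}\label{Bone}
B(\mu)-|\Lambda|\cP=-\delta\,U(f)+\frac{1-m+\delta}2U(t)+\sum_iE(\mu_i).
\end{equation}
We compare the last two terms with (\ref{second}).
\begin{itemize}
\item The difference $U(t)-\sum_iV(t_i)$ is the sum over $i$ of $(K\xi(t))_i-\xi((Kt)_i)$. Each term is $O(\delta^2)$, and it vanishes unless $\varsigma$ takes both signs on $\{j:K_{ij}>0\}$. In that case $u_i(f)\ge c>0$, by (\ref{coer}). So the difference is at most $C\delta^2U(f)$.
\item The distribution functions of $\mu_i$ and $\zeta^{\varsigma_i}$ differ by $2\delta$ on one interval, of length $l_i=t_i-f_i$ if $\varsigma_i=+1$ and $l_i=f_i$ otherwise. Thus $E(\mu_i)\le E(\zeta^{\varsigma_i})+C\delta^2l_i$. For any $\eps>0$ and small $\delta$ we have $l_i\le\eps+C_\eps V(f_i)$, so $\sum_il_i\le\eps|\Lambda|+C_\eps U(f)$.
\end{itemize}
Substituting in (\ref{Bone}), we obtain, uniformly in $r$,
\[
B(\mu)-|\Lambda|\cP\le-\delta(1-C_\eps\delta)\,U(f)+|\Lambda|\,\delta^2\Big(\frac\kappa2+C\eps+o(1)\Big).
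\]
For small $\delta$, Lemma \ref{wall}(c) applies to $f$. Hence
\[
\frac{\delta F}{M^{D-1}}\ge(4\Ups-o(1))\,\delta-2L\delta^2\big(\kappa+C\eps+o(1)\big).
\]
Take $\delta=\Ups/(\kappa L)$, and let $L\to\infty$ and then $\eps\to0$. \qed

\section{Conclusions}

Across a gap the overlap behaves locally like a discrete order parameter, yet its interface has the exponent $\omega=1$ of a continuous symmetry. In a cube the cost grows as $L^{D-2}$. In three dimensions this is $L$, against the $L^{1/2}$ predicted for continuous breaking, so the interface exponent offers a way to separate cases B and C.

The usual criterion now gives $D_c=2$ in case B. This last inference is heuristic, as it is for the value $5/2$: our theorems concern spherical spins, with $N\to\infty$ taken before $L\to\infty$. The following problems are not addressed here.
\begin{itemize}
\item The corrections at finite $N$, which decide whether the ordered phase survives in a given dimension.
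\item The extension to Ising spins, where there is no identity as explicit as (\ref{dual}).
\item The amplitude when an edge of the gap is marginally stable, where Theorem \ref{t1} gives only the exponent.
\end{itemize}

\end{document}
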